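\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lem}[theorem]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbb{Z}}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\cp{\mathbin{\Box}}

\begin{document}

\title{Edge-colorings of Cartesian products\\ with a bridgeless cubic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of Kotzig asserts that the Cartesian product of a bridgeless cubic graph and a triangle admits a $1$-factorization. We prove this conjecture. More generally, we prove that the Cartesian product of a bridgeless cubic graph and any simple graph with at least one edge is of class $1$, and we determine all graphs of maximum valency three which have this property.
\end{abstract}

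\section{Introduction}
\label{sec:int}

Throughout, a graph is finite and has no loops unless we say otherwise. It may have parallel edges, and two parallel edges form a cycle of length two. A graph without parallel edges is \emph{simple}. We write $V(\Ga)$, $E(\Ga)$ and $\Delta(\Ga)$ for the vertex set, edge set and maximum valency of a graph $\Ga$, and $\delta(X)$ for the set of edges with exactly one end in $X\subseteq V(\Ga)$. Other terminology follows \cite{BM}.

An edge-coloring is \emph{proper} if edges with a common end receive different colors. A color \emph{appears} at a vertex if it is given to an edge at that vertex. A graph $\Ga$ is of \emph{class $1$} if it admits a proper edge-coloring with $\Delta(\Ga)$ colors. When $\Ga$ is regular, such a coloring is a \emph{$1$-factorization}, that is, a partition of $E(\Ga)$ into perfect matchings. The \emph{Cartesian product} $\Ga\cp\Sigma$ has vertex set $V(\Ga)\times V(\Sigma)$ and two kinds of edges. For each edge $e=uv$ of $\Ga$ and each $h\in V(\Sigma)$, an edge $(e,h)$ joins $(u,h)$ and $(v,h)$. For each $v\in V(\Ga)$ and each edge $f=hh'$ of $\Sigma$, an edge $(v,f)$ joins $(v,h)$ and $(v,h')$. Thus $\Delta(\Ga\cp\Sigma)=\Delta(\Ga)+\Delta(\Sigma)$.

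In 1979, Kotzig \cite{K} proved that a product of two regular simple graphs of positive valency admits a $1$-factorization if one factor admits a $1$-factorization (see also \cite{HW}), or if both factors have a perfect matching. He showed that neither condition is necessary by proving that the product of any cubic graph and any cycle of length at least four admits a $1$-factorization. The triangle behaves differently, since a parity count rules out every cubic graph with a bridge. The remaining case is the subject of the following conjecture, which goes back to this work.

\begin{conj}[Kotzig]
\label{Kotzig}
If $\Ga$ is a bridgeless cubic graph, then $\Ga\cp K_3$ admits a $1$-factorization.
\end{conj}

By the first of Kotzig's conditions, only cubic graphs that are not $3$-edge-colorable are in question. Particular graphs of this kind, beginning with the Petersen graph, were treated by Wallis \cite{W} and by Wallis and Wang \cite{WW}, but we know of no earlier proof of the conjecture. Sufficient conditions of Kotzig's type for graphs that need not be regular were given by Mahmoodian \cite{Mah} and Mohar \cite{Moh}.

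We prove Conjecture \ref{Kotzig}, and we show that the triangle can be replaced by an arbitrary simple graph. Our two main theorems are the following.

\begin{theorem}
\label{main}
Let $\Ga$ be a bridgeless cubic graph and $\Sigma$ a simple graph with at least one edge. Then $\Ga\cp\Sigma$ is of class $1$. In particular, $\Ga\cp\Sigma$ admits a $1$-factorization whenever $\Sigma$ is regular.
\end{theorem}

\begin{theorem}
\label{main1}
For a graph $\Ga$ of maximum valency three, the following are equivalent:
\begin{enumerate}
\item $\Ga$ has no subgraph in which one vertex has valency two and all other vertices have valency three;
\item $\Ga\cp K_3$ is of class $1$;
\item $\Ga\cp\Sigma$ is of class $1$ for every simple graph $\Sigma$ with at least one edge.
\end{enumerate}
\end{theorem}

For a cubic graph, condition (i) says precisely that $\Ga$ is bridgeless, so this hypothesis cannot be removed from Theorem \ref{main}. Condition (i) is easy to test, whereas it is NP-complete to decide whether a cubic graph is itself of class $1$ \cite{H}. Theorem \ref{main} also bears on Stong's question \cite{S} of whether every connected Cayley graph of even order admits a $1$-factorization. A connected simple cubic Cayley graph is bridgeless \cite{Mad}, so the answer is affirmative for its product with any nontrivial connected simple Cayley graph. This does not depend on the conjecture that cubic Cayley graphs are $3$-edge-colorable (see \cite{ALZ}). We do not treat the analogous problem in which both factors have maximum valency greater than three.

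Our method shares its use of closed ladders with the way Zhang and Zhou \cite{ZZ} construct nowhere-zero $3$-flows in Cayley graphs. They fix a subgraph which already admits a flow and cover the rest of the graph by disjoint closed ladders that meet it only in rungs. The one obstruction in a ladder is a parity condition, and they remove it by a change at a single rung (see \cite[Lemma 3.2 and Theorem 3.3]{ZZ}). We fix instead the colors on a perfect matching of $\Ga$, and cover the product by disjoint closed ladders with two or more rails. A coloring can be propagated around such a ladder by a rule with two states. Whether it closes up is again a matter of parity, and we remove this obstruction by a change at a single place.

Section \ref{sec:basic} collects three basic lemmas. In Section \ref{sec:ladder} we color ladders with two and three rails; Theorem \ref{triangular} there is the main step of the paper. Section \ref{sec:tech} extends it to any odd number of rails and gives a reduction to cubic graphs. Theorems \ref{main} and \ref{main1} are proved in Section \ref{sec:proof}.

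\section{Basic lemmas}
\label{sec:basic}

The first lemma combines the theorems of Vizing \cite{V} and Fournier \cite{F}.

\begin{lem}
\label{Vizing}
Let $d\ge1$, and let $\Sigma$ be a simple graph with $\Delta(\Sigma)\le d$ in which no two vertices of valency $d$ are adjacent. Then $\Sigma$ admits a proper edge-coloring with $d$ colors.
\end{lem}

From now on we set
$$
\Om=\Z_2^2\setminus\{0\}
$$
and use the three elements of $\Om$ as colors. The sum of two distinct elements of $\Om$ is the third.

The next lemma is a known consequence of theorems of Edmonds \cite{E} and Jaeger \cite{J}. Arguments of this kind are used, for example, for Fano colorings of cubic graphs \cite{MS}. We include the derivation.

\begin{lem}
\label{labels}
Let $\Ga$ be a bridgeless cubic graph. Then there exist a perfect matching $M$ of $\Ga$ and a map $\xi: V(\Ga)\to\Om$ such that
\begin{enumerate}
\item $\xi(u)=\xi(v)$ for every edge $uv\in M$;
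\item $\sum_{v\in V(C)}\xi(v)=0$ for every cycle $C$ of $\Ga-M$.
\end{enumerate}
\end{lem}

\begin{proof}
By Edmonds' theorem, a nonnegative edge weighting is a convex combination of perfect matchings if the edges at each vertex have total weight $1$ and $\delta(X)$ has weight at least $1$ whenever $|X|$ is odd. In $\Ga$ we have $|\delta(X)|\equiv|X|\pmod 2$ and $|\delta(X)|\ne1$ for all $X$. So the constant weighting $1/3$ is such a combination. Let $M$ be a perfect matching that occurs in it with positive coefficient. If $|\delta(X)|=3$, then $|X|$ is odd, so every perfect matching meets $\delta(X)$. As $\delta(X)$ has weight $1$, exactly one of its edges lies in $M$.

Let $\Lambda$ be obtained from $\Ga$ by contracting each cycle of $\Ga-M$ to a vertex, keeping any loops that arise from edges of $M$. Every edge cut of $\Lambda$ is an edge cut of $\Ga$ contained in $M$. Hence $\Lambda$ has no edge cut of size one or three.

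Every graph with this property, loops allowed, admits a nowhere-zero $\Z_2^2$-flow. This follows by induction on the number of edges. If there is no edge cut of size two, then every component with more than one vertex is $4$-edge-connected, and the assertion is Jaeger's $4$-flow theorem. If $\{e,e'\}$ is an edge cut, contract $e$ and apply the induction hypothesis. The resulting flow extends to $e$, and its value on $e$ equals its nonzero value on $e'$.

Take a nowhere-zero $\Z_2^2$-flow in $\Lambda$, and let $\xi(v)$ be its value on the edge of $M$ at $v$. Then (i) is clear. An edge of $M$ with both ends on $C$ contributes twice to the sum in (ii), so (ii) is the flow condition at the vertex of $\Lambda$ corresponding to $C$.
\end{proof}

The last lemma of this section is also standard.

\begin{lem}
\label{spanning}
Every regular simple graph $\Sigma$ of positive valency has a spanning subgraph $\Phi$ such that
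\begin{enumerate}
\item each component of $\Phi$ is a single edge or an odd cycle;
\item no edge of $\Sigma$ joins two distinct cycles of $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
The bipartite double cover of $\Sigma$ is regular and so has a perfect matching. This gives a permutation of $V(\Sigma)$ which maps every vertex to one of its neighbors. Its orbits give a spanning subgraph whose components are edges and cycles. Replacing each even cycle by one of its perfect matchings, we obtain a subgraph satisfying (i).

Choose such a subgraph $\Phi$ with as few cycles as possible. Suppose that an edge $hh'$ joins two of its cycles $Z$ and $Z'$. Then $Z$ and $Z'$ can be replaced by $hh'$ together with perfect matchings of the paths $Z-h$ and $Z'-h'$, contrary to the choice of $\Phi$. So (ii) holds.
\end{proof}

\section{Closed ladders with two and three rails}
\label{sec:ladder}

In this section $C$ is a cycle of length $n\ge2$. In the circular ladder $C\cp K_2$ and in the \emph{triangular ladder} $C\cp K_3$, the copies of $C$ are called \emph{rails}. The copy of $K_2$ or $K_3$ over a vertex $v$ of $C$ is called the \emph{rung} at $v$.

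Part (i) of the following lemma is the familiar coloring of a prism. Part (ii) will be used to carry a prescribed pattern of colors across a ladder.

\begin{lem}
\label{ladder}
The following hold:
\begin{enumerate}
\item $C\cp K_2$ admits a proper edge-coloring with colors in $\Om$;
\item for any color $\mu\notin\Om$ and any map $\omega: V(C)\to\Om$, there is a proper edge-coloring of $C\cp K_2$ with colors in $\Om\cup\{\mu\}$ in which, for every $v\in V(C)$, the color $\omega(v)$ appears at neither end of the rung at $v$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), give both rails the same proper edge-coloring with colors in $\Om$, and give each rung the color that is missing at its ends.

For (ii), assign to each edge $e=uv$ of $C$ the list
$$
L(e)=(\Om\cup\{\mu\})\setminus\{\omega(u),\omega(v)\},
$$
which has at least two elements. We claim that $C$ has a proper edge-coloring from these lists. Suppose first that all lists are equal. Then either $\omega$ is constant and the common list has three elements, or $\omega$ alternates between two values and $n$ is even. The claim holds in both cases. Otherwise there are consecutive edges $e,e'$ such that $L(e)\setminus L(e')\neq\emptyset$. Give $e$ a color in this set, and color the other edges greedily in their order around $C$, ending with $e'$. At each step at most one color of the list is excluded, and so the claim holds again.

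Use this coloring on both rails. Give the rung at $v$ the unique color in $\Om\cup\{\mu\}$ which differs from $\omega(v)$ and from the colors of the two edges of $C$ at $v$.
\end{proof}

We now turn to $C\cp K_3$, where $V(K_3)=\{0,1,2\}$. Fix two distinct colors $a,b\notin\Om$. Given a map $\xi: V(C)\to\Om$, we call a proper edge-coloring of $C\cp K_3$ \emph{$\xi$-admissible} if, for every $v\in V(C)$, the sets of colors appearing at $(v,0)$, $(v,1)$ and $(v,2)$ are, respectively,
$$
(\Om\cup\{a,b\})\setminus\{\xi(v)\},\qquad \Om\cup\{a\},\qquad \Om\cup\{b\}.
$$
In such a coloring the edge joining $(v,1)$ and $(v,2)$ has a color in $\Om$.

We record the colors of the edges $(e,0),(e,1),(e,2)$ as a triple, whose coordinates are numbered $0,1,2$. For $x\in\Om$, two triples $(\alpha_0,\alpha_1,\alpha_2)$ and $(\beta_0,\beta_1,\beta_2)$ are \emph{$x$-compatible} if there are colors $p,q,r$ such that
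\begin{equation}
\label{compatible}
\begin{aligned}
\{\alpha_0,\beta_0,p,q\}&=(\Om\cup\{a,b\})\setminus\{x\},\\
\{\alpha_1,\beta_1,p,r\}&=\Om\cup\{a\},\\
\{\alpha_2,\beta_2,q,r\}&=\Om\cup\{b\}.
\end{aligned}
\end{equation}
This relation is symmetric. Suppose that a triple is assigned to every edge of $C$, and that for each $v$ the triples on the two edges at $v$ are $\xi(v)$-compatible. Then we obtain a $\xi$-admissible coloring by giving the edges $01$, $02$, $12$ of the rung at $v$ the corresponding colors $p$, $q$, $r$.

For $s\in\Om$, set
$$
A(s)=(a,a,s),\qquad B(s)=(b,s,b),\qquad T(s)=(s,s,s).
$$
An \emph{arrangement} is a triple whose entries are the three elements of $\Om$.

\begin{lem}
\label{table}
Let $\Om=\{x,y,z\}$. Then the following hold:
\begin{enumerate}
\item any two of $A$, $B$, $T$, one evaluated at $y$ and the other at $z$, give $x$-compatible triples;
\item $A(x)$ is $x$-compatible with every arrangement having $x$ in coordinate $1$;
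\item $B(x)$ is $x$-compatible with every arrangement having $x$ in coordinate $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each row of the following table satisfies the three equations \eqref{compatible}.
$$
\begin{array}{l|l|ccc}
(\alpha_0,\alpha_1,\alpha_2) & (\beta_0,\beta_1,\beta_2) & p & q & r\\ \hline
A(y)=(a,a,y) & B(z)=(b,z,b) & y & z & x\\
T(y)=(y,y,y) & A(z)=(a,a,z) & z & b & x\\
T(y)=(y,y,y) & B(z)=(b,z,b) & a & z & x\\
A(x)=(a,a,x) & (z,x,y) & y & b & z\\
B(x)=(b,x,b) & (z,y,x) & a & y & z
\end{array}
$$
Since the names $y$ and $z$ may be interchanged, the first three rows prove (i), and the last two prove (ii) and (iii).
\end{proof}

In the next proof, $A$ and $B$ are the two states that are propagated around the ladder. A single triple $T$ closes the coloring, whichever state is reached at the end.

\begin{theorem}
\label{triangular}
Let $\xi: V(C)\to\Om$. Then $C\cp K_3$ admits a $\xi$-admissible edge-coloring if and only if $\sum_{v\in V(C)}\xi(v)=0$.
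\end{theorem}

\begin{proof}
In a $\xi$-admissible coloring, the edges of a color $x\in\Om$ form a matching which covers all $3n$ vertices except the vertices $(v,0)$ with $\xi(v)=x$. So $|\xi^{-1}(x)|\equiv n\pmod 2$ for every $x\in\Om$. As the three elements of $\Om$ sum to $0$, the condition is necessary.

Conversely, suppose that the condition holds. Let $e_0,e_1,\ldots,e_{n-1}$ be the edges of $C$ in cyclic order, and let $v_i$ be the vertex at which $C$ passes from $e_{i-1}$ to $e_i$, with subscripts modulo $n$. Since the values of $\xi$ sum to $0$, there exist $s_0,\ldots,s_{n-1}\in\Z_2^2$ such that
$$
s_{i-1}+s_i=\xi(v_i)\quad\mbox{for all } i.
$$
In particular, $s_{i-1}\ne s_i$. Some element of $\Z_2^2$ differs from each of $s_{n-1}$, $s_0$ and $s_1$. Adding it to all the $s_i$, we may assume that
$$
s_{n-1},\ s_0,\ s_1\ne0.
$$

We construct triples $t_0,\ldots,t_{n-1}$ such that $t_{i-1}$ and $t_i$ are $\xi(v_i)$-compatible for all $i$. Set $t_0=T(s_0)$ and $t_1=A(s_1)$. These are $\xi(v_1)$-compatible by Lemma \ref{table} (i). Suppose that $t_0,\ldots,t_i$ have been chosen, where $1\le i<n-1$, $s_i\ne0$ and $t_i\in\{A(s_i),B(s_i)\}$.

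\smallskip
\textsf{Case 1.} $s_{i+1}\ne0$.
\smallskip

Here $\Om=\{\xi(v_{i+1}),s_i,s_{i+1}\}$. Set $t_{i+1}=B(s_{i+1})$ if $t_i=A(s_i)$, and $t_{i+1}=A(s_{i+1})$ if $t_i=B(s_i)$. By Lemma \ref{table} (i), $t_i$ and $t_{i+1}$ are $\xi(v_{i+1})$-compatible. We continue from the index $i+1$.

\smallskip
\textsf{Case 2.} $s_{i+1}=0$.
\smallskip

Since $s_{n-1}\ne0$, we have $i+2\le n-1$. Moreover, $\xi(v_{i+1})=s_i$ and $\xi(v_{i+2})=s_{i+2}\ne0$. Choose an arrangement $t_{i+1}$ as follows. Put $s_i$ in coordinate $1$ if $t_i=A(s_i)$, and in coordinate $2$ if $t_i=B(s_i)$. If $s_{i+2}\ne s_i$, put $s_{i+2}$ in the other of the coordinates $1$ and $2$. Fill the remaining coordinates with the remaining elements of $\Om$.

In all cases $s_{i+2}$ lies in coordinate $1$ or $2$ of $t_{i+1}$. Set $t_{i+2}=A(s_{i+2})$ or $t_{i+2}=B(s_{i+2})$ accordingly. By Lemma \ref{table} (ii) and (iii), $t_i$ and $t_{i+1}$ are $\xi(v_{i+1})$-compatible, and $t_{i+1}$ and $t_{i+2}$ are $\xi(v_{i+2})$-compatible. We continue from the index $i+2$.

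\smallskip
The construction ends with $t_{n-1}\in\{A(s_{n-1}),B(s_{n-1})\}$; when $n=2$ this holds from the start. By Lemma \ref{table} (i), each of these two triples is $\xi(v_0)$-compatible with $t_0=T(s_0)$. Assigning $t_i$ to $e_i$ for all $i$ therefore gives a $\xi$-admissible coloring.
\end{proof}

\section{Technical lemmas}
\label{sec:tech}

We first replace the triangle in Theorem \ref{triangular} by an arbitrary odd cycle. The colors outside $\Om$ will later come from an edge-coloring of $\Sigma$, so each of them may be used only on specified rails.

\begin{lem}
\label{odd}
Let $C$ be a cycle, and let $\xi: V(C)\to\Om$ satisfy $\sum_{v\in V(C)}\xi(v)=0$. Let $Z=h_0h_1\cdots h_{2k}h_0$ be a cycle with $k\ge1$, and let
$$
N_Z=\{h_{2j-1}h_{2j}: 1\le j\le k\}.
$$
Let $\psi$ be a proper edge-coloring of $Z-N_Z$ with colors outside $\Om$, and let $P(h)$ be the set of colors appearing at $h$ under $\psi$. Then $C\cp Z$ admits a proper edge-coloring such that, for all $v\in V(C)$ and $h\in V(Z)$,
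\begin{enumerate}
\item every color appearing at $(v,h)$ lies in $\Om\cup P(h)$;
\item $\xi(v)$ does not appear at $(v,h_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $a=\psi(h_0h_1)$ and $b=\psi(h_0h_{2k})$, so that $a\ne b$. By Theorem \ref{triangular}, $C\cp K_3$ has a $\xi$-admissible coloring. Denote by $\omega(v)\in\Om$ the color of the edge joining $(v,1)$ and $(v,2)$. We color $C\cp Z$ in three steps.

First, identify $0,1,2$ with $h_0,h_1,h_{2k}$, respectively. Transfer the admissible coloring to the three corresponding copies of $C$ and to all edges $(v,h_0h_1)$ and $(v,h_0h_{2k})$.

Second, give the edge $(v,f)$ the color $\omega(v)$, for all $v\in V(C)$ and $f\in N_Z$.

Third, for $1\le j\le k-1$, consider the circular ladder formed by $C$ and the edge $h_{2j}h_{2j+1}$. Color it by Lemma \ref{ladder} (ii), using the map $\omega$ and the color $\mu=\psi(h_{2j}h_{2j+1})$.

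Every edge has now been colored exactly once. The four edges at $(v,h_0)$, $(v,h_1)$ and $(v,h_{2k})$ have the same colors as the four edges at $(v,0)$, $(v,1)$ and $(v,2)$, respectively. Since $P(h_0)=\{a,b\}$, $P(h_1)=\{a\}$ and $P(h_{2k})=\{b\}$, all requirements hold at these vertices. Any other vertex $(v,h)$ lies in exactly one ladder from the third step. Its three edges in that ladder have distinct colors in $(\Om\cup P(h))\setminus\{\omega(v)\}$, and its fourth edge has color $\omega(v)$.
\end{proof}

The next lemma reduces Theorem \ref{main1} to cubic graphs.

\begin{lem}
\label{embed}
Let $\Ga$ be a graph with $\Delta(\Ga)\le3$ which satisfies condition {\rm(i)} of Theorem \ref{main1}. Then $\Ga$ is a subgraph of a bridgeless cubic graph.
\end{lem}

\begin{proof}
We may treat the components separately, so assume that $\Ga$ is connected. For $X\subseteq V(\Ga)$, let $e(X)$ be the number of edges of $\Ga$ with both ends in $X$. If $3|X|-2e(X)=1$, then the subgraph induced by $X$ has one vertex of valency two and all others of valency three. Hence
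\begin{equation}
\label{deficiency}
3|X|-2e(X)\ne1\quad\mbox{for all } X\subseteq V(\Ga).
\end{equation}

Let $D=3|V(\Ga)|-2|E(\Ga)|$, so that $D=0$ or $D\ge2$. If $D=0$, set $\Ga^*=\Ga$. If $D\ge2$, add a new cycle of length $D$, and join each of its vertices to one vertex of $\Ga$ in such a way that the resulting graph $\Ga^*$ is cubic.

Suppose that $\Ga^*$ has a bridge. The new cycle, if present, lies on one side of it. So there is a set $X\subseteq V(\Ga)$ which is left by exactly one edge of $\Ga^*$. Then $3|X|-2e(X)=1$, contrary to \eqref{deficiency}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main1}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\Delta(\Sigma)\ge1$. We have to color the edges of $\Ga\cp\Sigma$ properly with $d+3$ colors. We may assume that $\Sigma$ is $d$-regular. Indeed, take two copies of $\Sigma$ and join each vertex of valency less than $d$ to its counterpart. Repeating this operation embeds $\Sigma$ in a $d$-regular simple graph, and a coloring of the larger product restricts to $\Ga\cp\Sigma$.

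Let $M$ and $\xi$ be given by Lemma \ref{labels} for $\Ga$, and let $\Phi$ be given by Lemma \ref{spanning} for $\Sigma$.

\smallskip
\textsf{Step 1.} A coloring of most edges of $\Sigma$.
\smallskip

Write each cycle $Z$ of $\Phi$ as $h_0h_1\cdots h_{2k}h_0$, call $h_0$ its \emph{root}, and define $N_Z$ as in Lemma \ref{odd}. Let $N$ consist of the edges in all the sets $N_Z$ together with the edges that form components of $\Phi$. Then $N$ is a matching which covers every vertex of $\Sigma$ except the roots.

In $\Sigma-N$ the roots have valency $d$, and all other vertices have valency $d-1$. No two roots are adjacent, by Lemma \ref{spanning} (ii). Hence, by Lemma \ref{Vizing}, $\Sigma-N$ has a proper edge-coloring $\psi$ with colors from a set $\Pi$, where $|\Pi|=d$ and $\Pi\cap\Om=\emptyset$.

For $h\in V(\Sigma)$, let $P(h)$ be the set of colors of the edges of $\Phi-N$ at $h$. Let $Q(h)$ be the set of colors of the edges of $E(\Sigma)\setminus E(\Phi)$ at $h$. Since $\psi$ is proper, $P(h)\cap Q(h)=\emptyset$. If $h$ is not a root, then $|P(h)\cup Q(h)|=d-1$, and we denote by $m(h)$ the remaining color of $\Pi$.

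\smallskip
\textsf{Step 2.} A coloring of $\Ga\cp\Sigma$ with colors in $\Om\cup\Pi$.
\smallskip

Consider the subgraphs $C\cp\Theta$, where $C$ is a cycle of $\Ga-M$ and $\Theta$ is a component of $\Phi$. Their vertex sets partition $V(\Ga\cp\Sigma)$. Every edge of $\Ga\cp\Sigma$ is of exactly one of the following three types.

\begin{itemize}
\item[(a)] \emph{Edges of the subgraphs $C\cp\Theta$.} If $\Theta$ is a single edge, color $C\cp\Theta$ by Lemma \ref{ladder} (i). If $\Theta$ is an odd cycle, color $C\cp\Theta$ by Lemma \ref{odd}, using the restrictions of $\xi$ and $\psi$. That lemma applies by Lemma \ref{labels} (ii).

\item[(b)] \emph{Edges $(v,f)$ with $f\in E(\Sigma)\setminus E(\Phi)$.} Give $(v,f)$ the color $\psi(f)$.

\item[(c)] \emph{Edges $(e,h)$ with $e=uv\in M$.} If $h$ is not a root, give $(e,h)$ the color $m(h)$. If $h$ is a root, give it the color $\xi(u)$, which equals $\xi(v)$ by Lemma \ref{labels} (i).
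\end{itemize}

\textsf{Step 3.} The coloring is proper.
\smallskip

Let $(v,h)$ be a vertex of $\Ga\cp\Sigma$. Its edges of type (a) have distinct colors in $\Om\cup P(h)$, and its edges of type (b) have distinct colors in $Q(h)$. These two sets of colors are disjoint.

There is exactly one edge of type (c) at $(v,h)$. If $h$ is not a root, its color $m(h)$ lies outside $\Om\cup P(h)\cup Q(h)$. If $h$ is a root, its color $\xi(v)$ lies outside $Q(h)$, and by Lemma \ref{odd} (ii) it is not the color of any edge of type (a) at $(v,h)$.

Thus the coloring is proper. It uses $d+3=\Delta(\Ga\cp\Sigma)$ colors, and so $\Ga\cp\Sigma$ is of class $1$.
\end{proof}

Taking $\Sigma=K_3$ proves Conjecture \ref{Kotzig}.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that (i) holds. By Lemma \ref{embed}, $\Ga$ is a subgraph of a bridgeless cubic graph $\Ga^*$. For any $\Sigma$ as in (iii), the graph $\Ga^*\cp\Sigma$ is of class $1$ by Theorem \ref{main}. Its subgraph $\Ga\cp\Sigma$ has the same maximum valency and is therefore also of class $1$. So (i) implies (iii). It is clear that (iii) implies (ii).

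Finally, suppose that (i) fails. Then $\Ga$ has a subgraph $\Lambda$ with $n$ vertices and $(3n-1)/2$ edges, where $n$ is necessarily odd. The graph $\Lambda\cp K_3$ has $3n$ vertices and
$$
3\cdot\frac{3n-1}{2}+3n=5\cdot\frac{3n-1}{2}+1
$$
edges. Each of its matchings has at most $(3n-1)/2$ edges, so five matchings cannot cover its edge set. Since $\Delta(\Ga\cp K_3)=5$, condition (ii) fails. This completes the proof.
\end{proof}

\end{document}
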